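\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}

\title{Double-Well Crystals Order at the Ising Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
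We locate the quantum phase transition of the anharmonic crystal
\[
H=\sum_x\bigl(-\Delta_x+\lambda^2V(q_x)\bigr)-J\sum_{xy}q_x\cdot q_y
\]
on $\ZZ^d$, $d\ge1$, where $V$ is a mirror-symmetric double well on $\RR^n$ and $\lambda$ is large. Let $\delta$ be the tunneling splitting of one oscillator and $\mu$ its dipole matrix element. The ground state acquires long-range order at
\[
J_c=\kappa_d\,\frac{\delta}{2\mu^2}\bigl(1+O(\delta^{1/20})\bigr),
\]
where $\kappa_d$ is the critical ratio of the transverse-field Ising model and $\kappa_1=1$. The relative error is exponentially small in $\lambda$. We deduce this from a comparison inequality which holds on every graph of bounded degree. It places the sign correlations and the even--odd splitting of the crystal between those of two Ising models with almost equal parameters. Hence the pseudo-spin model of de Gennes gives the correct phase boundary in the thermodynamic limit.
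\end{abstract}

\section{Introduction}

The quantum anharmonic crystal is the standard model of a ferroelectric whose ordering is resisted by tunneling. Each lattice site carries a particle with Hamiltonian
\[
h=-\Delta+\lambda^2V,
\]
where $V$ has two symmetric wells, and neighboring particles interact through $-Jq_x\cdot q_y$. The interaction favors a common choice of well, while tunneling spreads each particle over both. The problem is to find the coupling $J_c$ at which the interaction wins at zero temperature.

The physical answer goes back to de Gennes \cite{dG63}. One keeps only the two lowest eigenstates $\Phi_0,\Phi_1$ of each oscillator. If $\delta$ is the difference of their energies and $\mu=\langle\Phi_0,q^1\Phi_1\rangle$, the crystal becomes the Ising model in a transverse field,
\[
-\frac\delta2\sum_xX_x-\mu^2J\sum_{xy}Z_xZ_y .
\]
One therefore expects $J_c\approx\kappa_d\delta/(2\mu^2)$, with $\kappa_d$ the critical ratio of coupling to field in the Ising model. This truncation is in routine use for estimating critical points; see, for example, \cite{SMF11}.

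The rigorous theory has developed along other lines. Order was proved by infrared bounds in \cite{DLP79,PK87,BK92}, and its suppression by quantum effects in \cite{VZ95,MVZ00,AKKR03}. The two are treated together in \cite{KKK08,AKKR09,AKKR12}. For $V=(q^2-1)^2$, in our units, the stability criterion of these works covers at most $J<\delta^2/(4d)$. Their criterion for a transition requires $d\ge3$ and $J$ above a constant independent of $\lambda$. Since $\delta$ is exponentially small in $\lambda$, each criterion misses the predicted value by an exponentially large factor. The Gaussian-type bounds behind them can be refined, but they do not detect the number $\kappa_d$. Infrared bounds were also applied to the splitting of a large system in \cite{Hel98}. For classical spins, Wells' inequality \cite{BLP81} compares a continuous spin with an Ising spin, but it has no transverse field. To our knowledge the asymptotics of $J_c$ was not known in any dimension.

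There are three obstacles to justifying the truncation. Its error is small per site but extensive, so perturbation theory says nothing directly about infinite volume. Near the critical point the truncated model has no small parameter, and its gap closes. Finally, the displacements are unbounded, and for $n\ge2$ a general double well need not satisfy the ferromagnetic correlation inequalities.

We overcome these by an exact expansion with nonnegative weights. Over a time much longer than $1/\lambda$ and much shorter than $1/\delta$, the heat kernel is the sum of an Ising kernel, of rank one in the variables describing the position inside a well, and a small defect. For a single double well, a splitting into a rank-one part and a defect was used by Shapiro \cite{Sha26} to prove that tunneling events are asymptotically Poisson. That paper also extracts the eigenvalue splitting from the heat traces with and without the reflection, as we do below. In a crystal the defects occur with positive density and cannot be discarded. We arrange that they are positive, in the manner of Nummelin \cite{Num78}, and that they have a random-cluster form (see \cite{AKN93} for the quantum Ising model and \cite{GKPPS26} for continuous spins). They can then be traded for a small change of parameters, by a differential inequality of the kind introduced in \cite{AG91,BGK93}.

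Our main result is the resulting inequality
\[
\Bigl\langle\prod_{x\in A}Z_x\Bigr\rangle^{-}
\le\Bigl\langle\prod_{x\in A}\operatorname{sgn}q_x^1\Bigr\rangle
\le\Bigl\langle\prod_{x\in A}Z_x\Bigr\rangle^{+}.
\]
The outer expectations belong to Ising models whose parameters differ from those of de Gennes by factors $1\pm O(\delta^{1/20})$. The inequality has no additive error, and it holds for every volume and every set $A$. It gives the formula for $J_c$ stated in the abstract, and it also locates the phase boundary at temperatures of order $\delta$. For the chain it determines the spontaneous order and the even--odd splitting. We do not describe the transition inside the exponentially narrow window around $J_c$, and we have not optimized the exponent $1/20$.

Section~\ref{sec:main} states the comparison theorem and derives its consequences. Section~\ref{sec:step} decomposes the heat kernel of one time step. Section~\ref{sec:absorb} absorbs the defects and completes the proof. The appendices contain the estimates for one oscillator and the passage from signs to displacements.

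\subsection{Setting}

Let $n\ge1$, write $q=(q^1,q^\perp)\in\RR\times\RR^{n-1}$, and let $R$ be the reflection $q^1\mapsto-q^1$. We assume the following.
\begin{enumerate}
\item $V\in C^\infty(\RR^n\to[0,\infty))$ is polynomially bounded, and $V(q)\ge c|q|^4$ for large $|q|$.
\item $V\circ R=V$.
\item $V$ has exactly two zeros, $a$ and $Ra$ with $a^1>0$, and they are non-degenerate minima.
\end{enumerate}
Let $E_0<E_1\le E_2\le\cdots$ be the eigenvalues of $h$ and put $\delta:=E_1-E_0$. By \cite{Sim83,Sim84}, as $\lambda\to\infty$,
\begin{equation}\label{eq:simon}
E_1\le C\lambda,\qquad E_2-E_1\ge c\lambda,\qquad -\lambda^{-1}\log\delta\longrightarrow S>0,
\end{equation}
where $S$ is the Agmon distance between the wells. The ground state $\Phi_0>0$ is even under $R$. The odd combination of the two harmonic trial states has energy $E_0+o(\lambda)$, so $E_1$ is the lowest odd eigenvalue. We choose $\Phi_1>0$ on $\{q^1>0\}$ and set $\mu:=\langle\Phi_0,q^1\Phi_1\rangle$. Both states concentrate at the wells, so $\mu\to a^1$.

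Let $(\Lambda,\mathcal E)$ be a finite simple graph with degrees at most $D$. For couplings $J_e\ge0$, and for $\Gamma>0$ and $j_e\ge0$, define
\[
H:=\sum_{x\in\Lambda}h_x-\sum_{e=xy\in\mathcal E}J_e\,q_x\cdot q_y,
\qquad
H^{\rm Is}(\Gamma,j):=-\Gamma\sum_{x\in\Lambda}X_x-\sum_{e=xy\in\mathcal E}j_eZ_xZ_y .
\]
Here $X,Z$ are Pauli matrices. We write $\langle\cdot\rangle_\beta$ for the Gibbs state, with $\beta=\infty$ meaning the ground state. Put $\sigma_x:=\operatorname{sgn}q_x^1$, $\sigma_A:=\prod_{x\in A}\sigma_x$ and $Z_A:=\prod_{x\in A}Z_x$.

We fix $D$ and a number $K\ge1$. The constants $c,C$, and those implicit in $O(\cdot)$, depend only on $V,D,K$. The parameter $\lambda$ is taken large in terms of the same data.

\section{The comparison theorem and the critical coupling}\label{sec:main}

Let $\mathsf R$ be the simultaneous reflection of all oscillators; in the Ising model it is $\prod_xX_x$. It commutes with the Hamiltonian, whose ground state is positive and therefore even. The \emph{splitting} $\mathfrak s$ is the lowest odd eigenvalue minus the lowest even one. It is determined by
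\begin{equation}\label{eq:twist}
\Theta_\beta:=1-\frac{\tr(\mathsf Re^{-\beta H})}{\tr e^{-\beta H}},
\qquad
\mathfrak s=-\lim_{\beta\to\infty}\frac1\beta\log\Theta_\beta ,
\end{equation}
because the numerator of $\Theta_\beta$ is twice the trace over the odd subspace.

\begin{thm}\label{thm:main}
There is $C$ such that the following holds for all large $\lambda$, with $\ve:=C\delta^{1/20}$. Suppose that $\delta/K\le\mu^2J_e\le K\delta$ for every edge. Let the superscripts $\pm$ refer to the Ising models on the same graph with
\[
\Gamma^\pm:=(1\mp\ve)\frac\delta2,\qquad j_e^\pm:=(1\pm\ve)\mu^2J_e .
\]
Then, for every $A\subseteq\Lambda$ and every $\beta\in[1/(K\delta),\infty]$,
\begin{equation}\label{eq:main}
\langle Z_A\rangle_\beta^-\le\langle\sigma_A\rangle_\beta\le\langle Z_A\rangle_\beta^+,
\qquad\qquad
\mathfrak s^+\le\mathfrak s\le\mathfrak s^- .
\end{equation}
The upper bound on $\langle\sigma_A\rangle_\beta$ remains true, with the same right-hand side, if the couplings in $H$ are replaced by any smaller nonnegative numbers.
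\end{thm}

Now let $\Lambda=\{-\ell,\dots,\ell\}^d$ with periodic boundary conditions, and let $J_e=J$. We say that the crystal is \emph{disordered} if
\[
\limsup_{\ell\to\infty}\,\langle q_0^1q_x^1\rangle_\beta
\]
decays exponentially in $|x|$, and \emph{ordered} if
\[
\liminf_{|x|\to\infty}\,\liminf_{\ell\to\infty}\,\langle q_0^1q_x^1\rangle_\beta>0 .
\]
For the Ising model we use $Z_0Z_x$ instead. Lemma~\ref{lem:disp} shows that these notions are unchanged if $q^1_0q^1_x$ is replaced by $\sigma_0\sigma_x$.

We use the following result of \cite{BG09} (see also \cite{CI10}). For each $s\in(0,\infty]$ there is $\kappa_d(s)\in(0,\infty]$ such that the Ising model with $\beta\Gamma=s$ is disordered for $j/\Gamma<\kappa_d(s)$ and ordered for $j/\Gamma>\kappa_d(s)$. This value is finite unless $d=1$ and $s<\infty$. We write $\kappa_d:=\kappa_d(\infty)$. One has $\kappa_1=1$.

\begin{cor}\label{cor:Jc}
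Let $d\ge1$ and $K\ge2$, and put
\[
J_*:=\kappa_d\,\frac{\delta}{2\mu^2}.
\]
There is $C$ such that, for large $\lambda$, the ground state of the crystal is
\begin{enumerate}
\item[(i)] disordered if $0\le J<(1-C\delta^{1/20})J_*$;
\item[(ii)] ordered if $(1+C\delta^{1/20})J_*<J\le KJ_*$.
\end{enumerate}
If $n=1$, the restriction $J\le KJ_*$ is unnecessary. For every $n$, the infimum $J_c$ of the couplings with an ordered ground state satisfies $J_c=J_*(1+O(\delta^{1/20}))$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $D=2d$ and with its constant $K$ enlarged to cover $J_*/K\le J\le KJ_*$. In this range
\[
\frac{j^\pm}{\Gamma^\pm}=\frac{1\pm\ve}{1\mp\ve}\;\kappa_d\,\frac J{J_*}.
\]
If $J<(1-3\ve)J_*$, the upper Ising model is disordered. If $J>(1+3\ve)J_*$, the lower one is ordered. For $J<J_*/K$ use the last sentence of the theorem, with the upper Ising model belonging to $J_*/K$. Lemma~\ref{lem:disp} transfers the conclusions from signs to displacements. When $n=1$, the correlation $\langle q_0q_x\rangle$ increases with $J$ by Griffiths' second inequality, which holds for scalar oscillators with even potentials \cite{AKKR09}.
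\end{proof}

For example, if $V=(q^2-1)^2$, then $\delta\sim16\sqrt{2/\pi}\,\lambda^{3/2}e^{-4\lambda/3}$ \cite{Har80}. The quartic chain therefore has
\[
J_c\sim8\sqrt{2/\pi}\;\lambda^{3/2}e^{-4\lambda/3}.
\]

\begin{cor}\label{cor:further}
Let $\delta/K\le\mu^2J\le K\delta$, and let $\ve,\Gamma^\pm,j^\pm$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] At any $\beta\ge1/(K\delta)$, the crystal is disordered if $j^+<\Gamma^+\kappa_d(\beta\Gamma^+)$ and ordered if $j^->\Gamma^-\kappa_d(\beta\Gamma^-)$.
\item[(ii)] If $d=1$, every limit point of $\mathfrak s$ as $\ell\to\infty$ equals $\delta\,[(1-J/J_*)_++O(\ve)]$.
\item[(iii)] If $d=1$, every limit point of $\langle\sigma_0\sigma_x\rangle_\infty$, as first $\ell\to\infty$ and then $|x|\to\infty$, lies between the two numbers
\[
\bigl(1-(1\pm3\ve)^2J_*^2/J^2\bigr)_+^{1/4}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from \eqref{eq:main} and Lemma~\ref{lem:disp}. For the Ising chain, the limits in (ii) and (iii) are $2(\Gamma-j)_+$ and $(1-\Gamma^2/j^2)_+^{1/4}$, respectively \cite{Pfe70}. Insert these into \eqref{eq:main}.
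\end{proof}

\section{Decomposing the heat kernel of one time step}\label{sec:step}

It suffices to treat finite $\beta$. Choose an integer $N\ge2$ such that $\beta/N\in[1/(2K\delta),1/(K\delta)]$, and set
\[
\theta:=\delta^{1/20},\qquad L:=\lceil1/\theta\rceil,\qquad\tau:=\frac\beta{NL},\qquad s_0:=\theta\tau .
\]
Then
\begin{equation}\label{eq:scales}
c\theta\le\tau\delta\le C\theta,\qquad s_0\delta\ge c\theta^2,\qquad s_0\ge c\theta^{-18}.
\end{equation}
Thus an oscillator relaxes inside its well within time $s_0$, and rarely tunnels within time $\tau$. In this section we assume only that $0\le\mu^2J_e\le K\delta$.

\subsection{Ferromagnetic kernels}

Describe a position $q$ by the sign $\sigma$ of $q^1$ and the point $z=(r,q^\perp)$, $r=|q^1|$, of the half-space $\Omega:=(0,\infty)\times\RR^{n-1}$. An integral kernel on a set $U$ of sites is then a function of $(\sigma,z)$ and $(\sigma',z')$, with $\sigma,\sigma'\in\{\pm1\}^U$ and $z,z'\in\Omega^U$.

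\begin{defn}
A kernel is \emph{ferromagnetic} if it has the form
\[
\mathsf K=\sum_\pi\mathsf K^\pi(z,z')\,\one_\pi(\sigma,\sigma'),\qquad\mathsf K^\pi\ge0 .
\]
Here $\pi$ runs over the partitions of the $2|U|$ endpoints $U\times\{0,1\}$, and $\one_\pi$ indicates that the signs are constant on each class of $\pi$. We write $\mathsf K\succeq\mathsf K'$ if $\mathsf K-\mathsf K'$ is ferromagnetic.
\end{defn}

This class is closed under sums, integrals and tensor products. It is also closed under composition, since summing $\one_\pi\one_{\pi'}$ over the intermediate signs gives a power of $2$ times another such indicator. Setting all signs equal to $+1$ shows that
\begin{equation}\label{eq:allplus}
\Bigl\|\sum_\pi\mathsf K^\pi\Bigr\|_{L^2(\Omega^U\times\Omega^U)}\le\|\mathsf K\|_{\HS}.
\end{equation}

We complete the square in the interaction. Up to an additive constant, which we drop,
\[
H=\sum_x\hat h_x-\sum_eg_e .
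\]
Here $\hat h_x$ is $h+\nu_x|q|^2$, with $\nu_x:=\frac12\sum_{e\ni x}J_e\le C\delta$, shifted so that its lowest eigenvalue is zero. For $e=xy$,
\begin{equation}\label{eq:g}
g_e:=\frac{J_e}2|q_x+q_y|^2=g_e^0+2J_er_xr_y\one_{\sigma_x=\sigma_y},
\qquad
g_e^0:=\frac{J_e}2\bigl((r_x-r_y)^2+|q_x^\perp+q_y^\perp|^2\bigr).
\end{equation}
We call an insertion of the first term a \emph{mark}, and an insertion of the second a \emph{bridge}.

Let $p_s^{\rm Neu}\ge p_s^{\rm Dir}\ge0$ be the Neumann and Dirichlet heat kernels of $\hat h_x$ on $\Omega$. Mirror symmetry gives
\begin{equation}\label{eq:ND}
e^{-s\hat h_x}=p_s^{\rm Dir}\,\one_{\sigma=\sigma'}+\tfrac12\bigl(p_s^{\rm Neu}-p_s^{\rm Dir}\bigr).
\end{equation}
By \eqref{eq:g} and \eqref{eq:ND}, every term of the Dyson series of $e^{-sH}$ in the $g_e$ is ferromagnetic. The series converges by the Feynman--Kac formula and monotone convergence.

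The next lemma contains all that we need about one oscillator. It is proved in Appendix~\ref{app:one}.

\begin{lem}\label{lem:one}
For every site $x$ the following hold.
\begin{enumerate}
\item[(i)] The two lowest eigenvalues of $\hat h_x$ are $0$ and $\delta_x=\delta(1+O(\theta))$, with normalized eigenfunctions $2^{-1/2}\vf_{x,0}(z)$ and $2^{-1/2}\sigma\vf_{x,1}(z)$. The other eigenvalues are at least $c\lambda$. Moreover $\tr e^{-\hat h_x/\lambda}\le C$, and $|q|^4\le C(1+\hat h_x)$ as forms.
\item[(ii)] There is a normalized $\psi_x\ge0$ in $L^2(\Omega)$ with
\[
\|(1+|z|)(\psi_x-\vf_{x,i})\|\le C\theta^2\quad(i=0,1),\qquad\mu_x:=\int r\psi_x^2=\mu(1+O(\theta)),
\]
such that, for $s_0\le s\le\tau$,
\begin{equation}\label{eq:minor}
e^{-s\hat h_x}\succeq(1-\theta^2)\,\mathsf t_{x,s}(\sigma,\sigma')\,\psi_x(z)\psi_x(z'),
\qquad
\mathsf t_{x,s}:=e^{-s\delta_x}\one_{\sigma=\sigma'}+\tfrac12\bigl(1-e^{-s\delta_x}\bigr).
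\end{equation}
\end{enumerate}
\end{lem}

The matrices $\mathsf t_{x,s}$ form the semigroup of a spin that flips at the times of a Poisson process of rate $\delta_x/2$.

\subsection{The main term and the defect}

For a connected subgraph $G=(U,B)$, possibly a single site, let $\mathsf K_G$ be the sum of the Dyson terms of duration $\tau$ on the sites $U$ with at least one insertion on every edge of $B$ and no others. Equivalently, $\mathsf K_G$ is the Feynman--Kac kernel of $\sum_{x\in U}\hat h_x$ with the extra weight $\prod_{e\in B}(e^{\int_0^\tau g_e}-1)$. Then
\begin{equation}\label{eq:mayer}
e^{-\tau H}=\sum_{B'\subseteq\mathcal E}\ \bigotimes_{G\text{ component of }(\Lambda,B')}\mathsf K_G .
\end{equation}
Put $\tau':=\tau-4Ds_0$ and $\bar g_e:=\int g_e^0\psi_x^2\psi_y^2\le C\delta$, and define
\begin{align*}
\alpha_x&:=(1-\theta^2)e^{-\tau\delta_x},& u_x&:=\tfrac12(e^{\tau\delta_x}-1),\\
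m_e&:=(1-\theta^2)^2\tau'\bar g_e,&\hat b_e&:=(1-\theta^2)^2\tau'\,2J_e\mu_x\mu_y .
\end{align*}
The \emph{main term} of $G$ is
\begin{equation}\label{eq:M}
\mathsf M_G:=\prod_{x\in U}\psi_x(z_x)\psi_x(z_x')
\sum_{B_1\subseteq B}\ \sum_\eta\ \prod_{x\in U}\alpha_xu_x^{1-\eta_x}\prod_{e\in B\setminus B_1}m_e\prod_{e\in B_1}\hat b_e\;\one_{\pi(\eta,B_1)} .
\end{equation}
The inner sum is over $\eta\in\{0,1\}^U$ with $\eta_x=1$ at the endpoints of the edges of $B_1$. The partition $\pi(\eta,B_1)$ is generated by joining $(x,0)$ to $(x,1)$ when $\eta_x=1$, and $(x,0)$ to $(y,0)$ when $xy\in B_1$.

\begin{prop}\label{prop:defect}
The kernel $\mathsf D_G:=\mathsf K_G-\mathsf M_G$ is ferromagnetic, and
\[
\|\mathsf D_G\|_{\HS}\le(C\theta)^{\max(2,|B|)} .
\]
\end{prop}

\begin{proof}
We first prove that $\mathsf K_G\succeq\mathsf M_G$. Keep only the Dyson terms with exactly one insertion on each $e\in B$, at times $t_e\in[s_0,\tau-s_0]$ such that $|t_e-t_{e'}|\ge s_0$ whenever the distinct edges $e,e'$ share a site. Choosing the times one after another shows that this set has volume at least $\tau'^{|B|}$.

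The insertions divide the time lines into $|U|+2|B|$ intervals, each of length at least $s_0$. Apply \eqref{eq:minor} on each interval. The integrals over the intermediate variables $z$ now factorize. A mark contributes $\bar g_e$, and a bridge contributes $2J_e\mu_x\mu_y$ together with the constraint that its two signs agree. Let $B_1$ be the set of bridges. At a site not touched by $B_1$, the matrices $\mathsf t_{x,s}$ compose to $\mathsf t_{x,\tau}$. At the other sites we keep only the first term of each $\mathsf t_{x,s}$, which gives the factor $e^{-\tau\delta_x}$ and a constant sign. The result does not depend on the times $t_e$. Integrating over them gives at least \eqref{eq:M}. Everything we have discarded is ferromagnetic.

We turn to the norm. For fixed $A>0$, Lemma~\ref{lem:one}(i) gives $\tau\hat h_x-A|q|^2\ge(\tau-CA)\hat h_x-CA$. Hence, by the min-max principle,
\begin{equation}\label{eq:HS}
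\bigl\|e^{-\tau\hat h_x+A|q|^2}\bigr\|_{\HS}\le C_A .
\end{equation}
Also $g_e/\theta\le(C/\tau)(|q_x|^2+|q_y|^2)$ by \eqref{eq:scales}.

\emph{The case $|B|\ge2$.} Use $e^t-1\le\theta e^{t/\theta}$, valid for $t\ge0$, in the Feynman--Kac weight. This gives the pointwise bound
\[
0\le\mathsf D_G\le\mathsf K_G\le\theta^{|B|}\bigotimes_{x\in U}e^{-\tau\hat h_x+C|q|^2}.
\]
Since $|U|\le|B|+1$, the claim follows from \eqref{eq:HS}.

\emph{The case $B=\emptyset$.} By Lemma~\ref{lem:one}(i), up to an error $O(e^{-c\lambda\tau})$ in Hilbert--Schmidt norm,
\[
\mathsf K_G=\tfrac12\bigl(\vf_{x,0}\otimes\vf_{x,0}+e^{-\tau\delta_x}\sigma\sigma'\vf_{x,1}\otimes\vf_{x,1}\bigr).
\]
On the other hand, $\mathsf M_G=\frac12(1-\theta^2)(1+e^{-\tau\delta_x}\sigma\sigma')\,\psi_x\otimes\psi_x$. The difference is $O(\theta^2)$ by Lemma~\ref{lem:one}(ii).

\emph{The case $B=\{e\}$, $e=xy$.} Write $H_0:=\hat h_x+\hat h_y$. All errors below are in Hilbert--Schmidt norm. The inequality $e^t-1-t\le\theta^2e^{t/\theta}$ and \eqref{eq:HS} give
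\[
\mathsf K_G=\int_0^\tau e^{-sH_0}g_e\,e^{-(\tau-s)H_0}\,ds+O(\theta^2).
\]
Let $P$ be the projection onto the four lowest eigenstates of $H_0$. By Lemma~\ref{lem:one}(i) and \eqref{eq:scales},
\[
g_e^2\le C\delta^2(1+H_0),\qquad
\bigl\|(1+H_0)^{1/2}(e^{-sH_0}-P)\bigr\|_{\HS}\le C\theta\quad(s_0\le s\le\tau).
\]
Thus the integrand equals $Pg_eP+O(\delta\theta)$ for $s_0\le s\le\tau-s_0$. For the remaining $s$ it is $O(\delta)$, because one of its two time intervals has length at least $\tau/2$. Consequently $\mathsf K_G=\tau Pg_eP+O(\theta^2)$.

Let $\Pi$ be the projection whose kernel is the product over the two sites of $\one_{\sigma=\sigma'}\psi(z)\psi(z')$. The weighted estimate in Lemma~\ref{lem:one}(ii) gives $Pg_eP=\Pi g_e\Pi+O(\delta\theta^2)$. Moreover,
\[
\Pi g_e\Pi=\bigl(\bar g_e+2J_e\mu_x\mu_y\one_{\sigma_x=\sigma_y}\bigr)\Pi .
\]
Finally, $\alpha=1+O(\theta)$, $u=O(\theta)$ and $\tau'=\tau(1+O(\theta))$. So \eqref{eq:M} also equals $\tau\Pi g_e\Pi+O(\theta^2)$.
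\end{proof}

Put $b_e:=\hat b_e/(1+m_e)$. With $\Gamma:=\delta/2$ and $j_e:=\mu^2J_e$, we have
\begin{equation}\label{eq:ub}
u_x=\tau\Gamma\,(1+O(\theta)),\qquad b_e=2\tau j_e\,(1+O(\theta)),\qquad\alpha_x\ge\tfrac12 .
\end{equation}

The same construction applies to $H^{\rm Is}(\Gamma,j)$ for any $\Gamma\in[\delta/4,\delta]$ and $0\le j_e\le2K\delta$. In that case $\Omega$ is a single point, and
\[
\hat h_x=\Gamma(1-X_x),\qquad\delta_x=2\Gamma,\qquad\psi_x=\mu_x=1,\qquad g_e=2j_e\one_{\sigma_x=\sigma_y}.
\]
The relation \eqref{eq:minor} is trivial, and $\int_0^\tau g_e\le C\theta$. Hence Proposition~\ref{prop:defect} and \eqref{eq:ub} hold with uniform constants. We use this to treat both models at once.

\section{Absorbing the defects}\label{sec:absorb}

Consider the graph whose \emph{nodes} are the points $(x,k)\in\Lambda\times\ZZ/NL\ZZ$. It has two kinds of edges.
\begin{itemize}
\item The \emph{cell} $v=(x,k)$ joins the nodes $(x,k)$ and $(x,k+1)$.
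\item The \emph{bond} $f=(xy,k)$ joins the nodes $(x,k)$ and $(y,k)$. We say that it is \emph{attached} to the cells $(x,k)$ and $(y,k)$.
\end{itemize}
The steps $iL\le k<(i+1)L$ form the $i$th \emph{slab}. The $L$ cells of one site in one slab form a \emph{block}.

Write $\tr e^{-\beta H}=\tr(e^{-\tau H})^{NL}$ and insert \eqref{eq:mayer} at each step. Replace each $\mathsf K_G$ by $\mathsf M_G+\mathsf D_G$. A pair $(G,k)$ for which $\mathsf D_G$ is chosen is a \emph{defect}. Expand $\mathsf M_G$ by \eqref{eq:M}, and expand $\mathsf D_G=\sum_\pi\mathsf D_G^\pi\one_\pi$ in a fixed ferromagnetic representation.

Each term specifies connections between nodes. These come from the cells with $\eta=1$, from the bridges, and from the partitions $\pi$ of the defects. Integrating over all $z$ gives a nonnegative weight. Summing over all signs gives $2^{\cl}$, where $\cl$ is the number of clusters. After normalization we obtain a probability measure $\PP$ on the terms.

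If $\sigma_A$ or $\mathsf R$ is inserted in the trace, the sum over signs is either $2^{\cl}$ or $0$. This gives the exact identities
\begin{equation}\label{eq:ES}
\begin{aligned}
\langle\sigma_A\rangle_\beta&=\PP[\text{every cluster contains an even number of nodes of }A\times\{0\}],\\
\Theta_\beta&=\PP[\text{some cycle winds around the time circle an odd number of times}].
\end{aligned}
\end{equation}
Each slab induces, through connections inside it, a partition of the nodes on its two boundary levels. A \emph{connection event} is an event that depends only on these $N$ partitions and is preserved when they become coarser. Both events in \eqref{eq:ES} are of this type. From now on $\cA$ is a connection event.

\subsection{The reference measure}

Give each cell a variable $\eta_v\in\{0,1\}$ and each bond a variable $\omega_f\in\{0,1\}$. An edge is \emph{open} if its variable is $1$. We require $\omega_f\le\eta_v$ whenever $f$ is attached to $v$. On this distributive lattice define the probability measure
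\[
\rho_{u,b}(\eta,\omega)\propto2^{\cl(\eta,\omega)}\prod_vu_v^{1-\eta_v}\prod_fb_f^{\omega_f}.
\]
It is a diluted random-cluster measure, akin to that of \cite{GG06}.

Since $\cl$ is supermodular, $\rho_{u,b}$ satisfies the FKG lattice condition. The same is true after freezing some variables and adding permanently open edges. By the FKG inequality \cite{FKG71}, tilting any such measure by an increasing function raises the probability of an increasing event. We therefore have the following rule.
\begin{quote}
(M) The probability of $\cA$ increases if $b$ is increased, if $u$ is decreased, if open edges are added, or if one conditions further variables to be $1$. It decreases if one conditions further variables to be $0$.
\end{quote}
For the added edges, note that the tilt is $2^{-t}$, where $t$ is the number of mergers they cause, and $t$ is a decreasing function of the configuration.

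For a block $I$, let $\cN^-(I)$ consist of its cells and all bonds attached to them. Let $\cN^+(I)$ consist of $\cN^-(I)$ and all cells to which those bonds are attached. For a set $S$ of blocks, put $\cN^\pm(S):=\bigcup_{I\in S}\cN^\pm(I)$ and
\[
\rho^{S,+}:=\rho(\,\cdot\mid\text{all variables in }\cN^+(S)\text{ are }1),\qquad
\rho^{S,-}:=\rho(\,\cdot\mid\text{all variables in }\cN^-(S)\text{ are }0).
\]

\subsection{The defects are sparse}

A \emph{polymer} $\gamma$ is a family of defects, with disjoint sets of cells, that is connected through shared nodes. The defects of any term split uniquely into polymers with no common node. Let $|\gamma|$ be the number of cells of $\gamma$, let $S(\gamma)$ be the set of blocks it meets, and put
\[
\zeta(\gamma):=4^{|\gamma|}\prod_{(G,k)\in\gamma}\|\mathsf D_G\|_{\HS}.
\]
For any fixed $A\ge1$ and any block $I$, we claim that
\begin{equation}\label{eq:sum}
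\sum_{\gamma:\,I\in S(\gamma)}A^{|\gamma|}\zeta(\gamma)\le C_A\theta .
\end{equation}
Indeed, let $p\ge2$ be the sum of $\max(2,|B|)$ over the defects of $\gamma$. Then $|\gamma|\le2p$, and $\zeta(\gamma)\le(C\theta)^p$ by Proposition~\ref{prop:defect}. A polymer is determined by its cells and bonds, and its cells form a connected set in a graph of bounded degree. Hence at most $C^p$ polymers with a given $p$ contain a given cell. The sum in \eqref{eq:sum} is thus at most $L\sum_{p\ge2}(C_A\theta)^p$, and $L\le2/\theta$. In particular $\zeta\le\frac12$.

For $t\in[0,1]$, select each polymer $\gamma$ independently with probability $t\zeta(\gamma)$. Let $S_t$ be the set of blocks met by the selected polymers.

\begin{lem}\label{lem:sparse}
With $u,b$ as in \eqref{eq:ub},
\[
\EE\,\rho_{u,b}^{S_1,-}(\cA)\le\PP[\cA]\le\EE\,\rho_{u,b}^{S_1,+}(\cA).
\]
\end{lem}

\begin{proof}
Fix the defects and their partitions, and let $Q$ be the set of their cells. The remaining variables are $\eta_v$ for $v\notin Q$, and $\omega_f$ for bonds not attached to $Q$, where $\omega_f=1$ denotes a bridge. A closed bond carries either nothing or a mark, with total weight $1+m_f$. By \eqref{eq:M}, the weight of the configuration is
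\begin{equation}\label{eq:weight}
\prod_\gamma W(\gamma,\pi_\gamma)\ \prod_{v\notin Q}\alpha_vu_v^{1-\eta_v}\prod_{f\text{ not attached to }Q}(1+m_f)\,b_f^{\omega_f}\ \ 2^{\cl(\eta,\omega,\pi)} .
\end{equation}
Here $W(\gamma,\pi_\gamma)$ is the integral, over the variables $z$ at the nodes of $\gamma$, of the kernels $\mathsf D_G^\pi$ in $\gamma$ and of the factors $\psi$ supplied by the adjoining main terms. Every other node contributes $\int\psi^2=1$.

Each variable $z$ occurs in exactly two factors, one from each of the adjacent time steps. For such an integral, repeated use of the Cauchy--Schwarz inequality gives a bound by the product of the $L^2$ norms \cite{Fin92}. Together with \eqref{eq:allplus}, this yields
\begin{equation}\label{eq:W}
\sum_{\pi_\gamma}W(\gamma,\pi_\gamma)\le\prod_{(G,k)\in\gamma}\|\mathsf D_G\|_{\HS}.
\end{equation}

Compare a configuration containing $\gamma$ with the one obtained by deleting $\gamma$, opening its cells and closing all bonds attached to them. For fixed $\pi_\gamma$ this map is injective. It lowers $\cl$ by at most $|\gamma|$, and $\alpha_v\ge\frac12$. By \eqref{eq:weight} and \eqref{eq:W}, the conditional probability that $\gamma$ is present, given which other polymers are present, is therefore at most $\zeta(\gamma)$. Revealing the polymers one at a time, we see that they are stochastically dominated by the independent selection with $t=1$.

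Let $S$ be the set of blocks meeting $Q$. By \eqref{eq:weight}, the conditional law of $(\eta,\omega)$ is $\rho_{u,b}$ with the cells of $Q$ and their attached bonds frozen to $0$, and with the connections $\pi$ added. Remove these connections, and then condition the remaining variables of $\cN^-(S)$ to be $0$. The result is $\rho^{S,-}$.

Alternatively, condition the free variables of $\cN^+(S)$ to be $1$. Then add, as open edges, all cells of $Q$ and all bonds attached to them. Since each defect is a connected subgraph, these edges make every connection in $\pi$. The result is $\rho^{S,+}$. By (M),
\[
\rho^{S,-}(\cA)\le\PP[\cA\mid\text{defects and partitions}]\le\rho^{S,+}(\cA).
\]
The left side decreases and the right side increases with $S$. The stochastic domination now gives the lemma.
\end{proof}

\subsection{A comparison uniform in the volume}

A defect can force an entire block to be connected or disconnected. Such events already have probability of order one under the reference measure, because a block has duration comparable to $1/\delta$. The next lemma uses this to bound their effect.

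\begin{lem}\label{lem:influence}
Suppose that all $Lu_v$ and $Lb_f$ lie in a fixed compact subset of $(0,\infty)$. There is $C$, depending only on that set and on $D$, such that for all sets $S,S'$ of blocks and both signs,
\[
\bigl|\rho^{S\cup S',\pm}(\cA)-\rho^{S,\pm}(\cA)\bigr|
\le C^{|S'|}\sum_{I\in S'}\ \sum_{\xi\in\cN^\pm(I)}\Cov_{\rho^{S,\pm}}(\one_\cA,\xi).
\]
Here $\xi$ runs over the variables $\eta_v$ and $\omega_f$.
\end{lem}

\begin{proof}
Opening an edge lowers $\cl$ by $0$ or $1$. Given all other variables, a variable that is not frozen therefore satisfies the following bounds:
\begin{itemize}
\item a cell is open with probability at least $1/(1+2u_v)$;
\item a bond whose two cells are open is open with probability at least $b_f/(2+b_f)$;
\item a bond is closed with probability at least $1/(1+b_f)$;
\item a cell whose attached bonds are closed is closed with probability at least $u_v/(1+u_v)$.
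\end{itemize}

For the sign $+$, let $F$ be the event that all cells in $\cN^+(S')$ are open and that, for each block of $S'$ and each edge $e\in\mathcal E$ at its site, at least one of the $L$ bonds over $e$ in that slab is open. The first two bounds give $\rho^{S,+}(F)\ge C^{-|S'|}$. On $F$, the values of the bonds in $\cN^+(S')$ affect neither $\cl$, nor the slab partitions, nor the constraints on the other variables. Hence
\[
\rho^{S,+}(\cA\mid F)=\rho^{S\cup S',+}(\cA).
\]

For the sign $-$, let $F$ be the event that all bonds in $\cN^-(S')$ are closed and that each block of $S'$ contains a closed cell. The last two bounds give $\rho^{S,-}(F)\ge C^{-|S'|}$. On $F$, the interior nodes of these blocks meet no open bond, and no such block joins its two end nodes. The values of its cells therefore do not affect the slab partitions. Each of its open cells lowers $\cl$ by exactly one, whatever the other variables are. Hence
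\[
\rho^{S,-}(\cA\mid F)=\rho^{S\cup S',-}(\cA).
\]

In both cases the difference to be estimated is
\[
\pm\Cov_{\rho^{S,\pm}}(\one_\cA,\one_F)\big/\rho^{S,\pm}(F).
\]
The event $F$ depends only on the variables in $\cN^\pm(S')$. Thus $\sum_{\xi\in\cN^\pm(S')}\xi\mp\one_F$ is an increasing function. By the FKG inequality its covariance with $\one_\cA$ is nonnegative, and so is each $\Cov(\one_\cA,\xi)$. This proves the lemma.
\end{proof}

Write $\rho[\Gamma,j]$ for the reference measure with $u_v=\tau\Gamma$ and $b_{(e,k)}=2\tau j_e$.

\begin{prop}\label{prop:sandwich}
Let $\Gamma\in[\delta/4,\delta]$ and $j_e\in[\delta/(2K),2K\delta]$. Let $\PP$ belong either to $H^{\rm Is}(\Gamma,j)$, or to the crystal of Theorem~\ref{thm:main} with $\Gamma=\delta/2$ and $j_e=\mu^2J_e$. There is a constant $C_0$, common to all these cases, such that
\[
\rho[e^{C_0\theta}\Gamma,e^{-C_0\theta}j](\cA)\le\PP[\cA]\le\rho[e^{-C_0\theta}\Gamma,e^{C_0\theta}j](\cA).
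\]
For the crystal, the upper bound also holds if only $0\le\mu^2J_e\le j_e$.
\end{prop}

\begin{proof}
Let $\rho_s:=\rho[e^{-s}\Gamma,e^sj]$ for $|s|\le1$. These measures satisfy the hypothesis of Lemma~\ref{lem:influence}, because $L\tau\delta$ is bounded above and below. Put
\[
f^\pm(t,s):=\EE\,\rho_s^{S_t,\pm}(\cA).
\]
By Lemma~\ref{lem:sparse}, \eqref{eq:ub} and (M), there is $C_1$ with
\begin{equation}\label{eq:start}
f^-(1,-C_1\theta)\le\PP[\cA]\le f^+(1,C_1\theta).
\end{equation}
The upper bound here needs only $\mu^2J_e\le j_e$.

Changing $s$ tilts the measure by $\exp(s\sum_\xi\xi)$, so
\[
\partial_sf^\pm=\EE\sum_\xi\Cov_{\rho_s^{S_t,\pm}}(\one_\cA,\xi).
\]
The polymers are selected independently, and adding $S(\gamma)$ has no effect if $\gamma$ is already selected. Therefore
\[
\partial_tf^\pm=\sum_\gamma\frac{\zeta(\gamma)}{1-t\zeta(\gamma)}\;
\EE\Bigl[\rho_s^{S_t\cup S(\gamma),\pm}(\cA)-\rho_s^{S_t,\pm}(\cA)\Bigr].
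\]
Apply Lemma~\ref{lem:influence}, using $|S(\gamma)|\le|\gamma|$. Then sum over the polymers meeting each given block by \eqref{eq:sum}. Each variable belongs to at most $D+1$ of the sets $\cN^\pm(I)$. We obtain
\[
|\partial_tf^\pm|\le C_2\theta\,\partial_sf^\pm .
\]
Along the line $s=\pm\theta\,(C_1+C_2(1-t))$, the function $f^+$ thus decreases in $t$, and $f^-$ increases in $t$. Since $S_0$ is empty, \eqref{eq:start} gives the claim with $C_0=C_1+C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ve:=3C_0\theta$. For large $\lambda$ we have $1+\ve\ge e^{2C_0\theta}$ and $1-\ve\le e^{-2C_0\theta}$. Let $\PP$ belong to the crystal and $\PP^\pm$ to the two Ising models. Apply Proposition~\ref{prop:sandwich} first to the crystal and then to the upper Ising model. With (M) in between, this gives
\[
\PP[\cA]\le\rho[e^{-C_0\theta}\Gamma,e^{C_0\theta}j](\cA)
\le\rho[e^{C_0\theta}\Gamma^+,e^{-C_0\theta}j^+](\cA)\le\PP^+[\cA].
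\]
This chain remains valid if the couplings of the crystal are decreased. The inequality $\PP[\cA]\ge\PP^-[\cA]$ follows in the same way.

By \eqref{eq:ES} we obtain the correlation inequalities, together with
\[
\Theta_\beta^-\le\Theta_\beta\le\Theta_\beta^+,
\]
for every finite $\beta\ge1/(K\delta)$. Letting $\beta\to\infty$ gives the ground-state inequalities and, by \eqref{eq:twist}, the bounds on $\mathfrak s$.
\end{proof}

\appendix

\section{Estimates for a single oscillator}\label{app:one}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
We drop the index $x$. The growth of $V$ gives the form bound
\begin{equation}\label{eq:form}
|q|^2+|q|^4\le C(1+\lambda^{-2}h).
\end{equation}
The even and odd sectors are the Neumann and Dirichlet problems on $\Omega$. Let $\vf_0,\vf_1$ be their positive normalized ground states for $h$. Let $\vf_0^\nu,\vf_1^\nu$ be those for $h+\nu|q|^2$, with eigenvalues $E_0^\nu,E_1^\nu$.

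By \eqref{eq:form} and $\nu\le C\delta$, we have $E_i\le E_i^\nu\le E_i+C\delta$. All other eigenvalues of $h+\nu|q|^2$ are at least $E_2$. This gives the gap in (i), and \eqref{eq:form} gives the form bound there. The Golden--Thompson--Symanzik inequality and the non-degeneracy of the wells give
\[
\tr e^{-\hat h/\lambda}\le C\tr e^{-h/\lambda}\le C\lambda^{n/2}\int e^{-\lambda V}\le C .
\]

Let $\vf$ be any of the four ground states. It lies in the Neumann form domain of $h$, with energy at most $E_0+C\delta$. The second Neumann eigenvalue is at least $E_2$, so $1-\langle\vf,\vf_0\rangle^2\le C\delta/\lambda$. Positivity, \eqref{eq:form} and the Cauchy--Schwarz inequality then yield
\begin{equation}\label{eq:close}
\|\vf-\vf_0\|\le C\theta^{10},\qquad\||z|^2\vf\|\le C,\qquad\|(1+|z|)(\vf-\vf_0)\|\le C\theta^5 .
\end{equation}
The variational principle in each sector gives
\[
\nu\int|z|^2(\vf_i^\nu)^2\le E_i^\nu-E_i\le\nu\int|z|^2\vf_i^2\qquad(i=0,1).
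\]
These four integrals agree up to $O(\theta^{10})$. Hence $\delta^\nu:=E_1^\nu-E_0^\nu=\delta(1+O(\theta^{10}))$, which completes (i).

For (ii), define
\[
\Omega_0:=\bigl\{z\in\Omega:\ |\vf_1^\nu/\vf_0^\nu-1|\le\theta^5,\ \ \vf_0^\nu\ge\delta^n\bigr\},
\qquad
\psi:=\frac{\vf_0^\nu\one_{\Omega_0}}{\|\vf_0^\nu\one_{\Omega_0}\|}.
\]
Consider the probability density $(\vf_0^\nu)^2$. By \eqref{eq:close} and Chebyshev's inequality, the first condition fails on a set of mass at most $C\theta^{10}$. The second fails on a set of mass at most $C\delta^{2n}\delta^{-n}$ inside the ball of radius $1/\delta$. The exterior of that ball has mass at most $C\delta^4$. Thus $\Omega\setminus\Omega_0$ has mass at most $C\theta^{10}$. Using the fourth moment once more,
\[
\int_{\Omega\setminus\Omega_0}(1+|z|)^2(\vf_0^\nu)^2\le C\theta^5 .
\]
With \eqref{eq:close}, this proves the weighted estimate for $\psi$. Since $\mu=\int r\vf_0\vf_1\ge c$, it also proves the estimate for $\mu_x$.

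It remains to prove \eqref{eq:minor}. The diagonals of $p_{2/\lambda}^{\rm Neu}$ and $p_{2/\lambda}^{\rm Dir}$ are at most $C\lambda^{n/2}$, by comparison with the free heat kernel. Split off a factor $e^{-\hat h/\lambda}$ on each side and use the gap. For $s_0\le s\le\tau$ this gives, pointwise,
\[
\bigl|p_s^{\rm Neu}-\vf_0^\nu\otimes\vf_0^\nu\bigr|
+\bigl|p_s^{\rm Dir}-e^{-s\delta^\nu}\vf_1^\nu\otimes\vf_1^\nu\bigr|
\le C\lambda^{n/2}e^{-c\lambda s_0}\le\theta^5\delta^{2n}.
\]
The last inequality uses $s_0\ge c\theta^{-18}$. On $\Omega_0\times\Omega_0$ we conclude that
\[
p_s^{\rm Dir}\ge\bigl(e^{-s\delta^\nu}-4\theta^5\bigr)\,\vf_0^\nu\otimes\vf_0^\nu,
\qquad
p_s^{\rm Neu}-p_s^{\rm Dir}\ge\bigl(1-e^{-s\delta^\nu}-4\theta^5\bigr)\,\vf_0^\nu\otimes\vf_0^\nu .
\]
By \eqref{eq:scales}, both $e^{-s\delta^\nu}$ and $1-e^{-s\delta^\nu}$ are at least $c\theta^2$. The terms $4\theta^5$ therefore cost a factor $1-O(\theta^3)$. Replacing $\vf_0^\nu$ by $\psi$ costs a factor $1-O(\theta^{10})$. Outside $\Omega_0\times\Omega_0$, the two left-hand sides are nonnegative and $\psi\otimes\psi=0$. Now \eqref{eq:ND} gives \eqref{eq:minor}.
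\end{proof}

\section{From signs to displacements}

\begin{lem}\label{lem:disp}
On the periodic box, let $0\le\mu^2J\le K\delta$ and $\beta\in[1/(K\delta),\infty]$. Then, for $x\ne y$,
\[
c\lambda^{-2}\langle\sigma_x\sigma_y\rangle_\beta^3\le\langle q_x^1q_y^1\rangle_\beta\le C\langle\sigma_x\sigma_y\rangle_\beta^{1/2},
\]
with constants independent of the size of the box.
\end{lem}

\begin{proof}
Suppose first that $\beta<\infty$, and use the original normalization of $H$. By \eqref{eq:form},
\[
\sum_x\bigl(\tfrac12h_x-1\bigr)\le H\le\sum_x(2h_x+1).
\]
Apply the Peierls--Bogoliubov inequality with the perturbation $\frac14\sum_xh_x$. Translation invariance gives
\[
\tfrac\beta4\langle h_x\rangle_\beta\le\log\tr e^{-\beta(h/4-1)}+\beta(2E_0+1).
\]
Since $\tr e^{-\beta h/4}\le\tr e^{-h/\lambda}\le C$, it follows that $\langle h_x\rangle_\beta\le C\lambda$. Then \eqref{eq:form} gives $\langle r_x^4\rangle_\beta\le C$. The one-dimensional Sobolev inequality $\one_{|q^1|<t}\le t(1+h)$ gives $\langle\one_{r_x<t}\rangle_\beta\le C_3\lambda t$.

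Let $\chi$ be the conditional expectation of $\sigma_x\sigma_y$ given all the variables $z$, under the density proportional to the diagonal of $e^{-\beta H}$. This kernel is ferromagnetic, so $0\le\chi\le1$. We have
\[
g:=\langle\sigma_x\sigma_y\rangle_\beta=\langle\chi\rangle_\beta,\qquad
\langle q_x^1q_y^1\rangle_\beta=\langle r_xr_y\chi\rangle_\beta .
\]
The upper bound follows from the Cauchy--Schwarz inequality. For the lower bound, note that
\[
\langle r_xr_y\chi\rangle_\beta\ge t^2(g-2C_3\lambda t),
\]
and take $t=g/(4C_3\lambda)$. The fourth-moment bound allows us to let $\beta\to\infty$.
\end{proof}

\begin{thebibliography}{GKPPS26}

\bibitem[AG91]{AG91} Aizenman, M., Grimmett, G.: Strict monotonicity for critical points in percolation and ferromagnetic models. J. Stat. Phys. \textbf{63}, 817--835 (1991).

\bibitem[AKN93]{AKN93} Aizenman, M., Klein, A., Newman, C.: Percolation methods for disordered quantum Ising models. In: Phase Transitions: Mathematics, Physics, Biology, World Scientific (1993).

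\bibitem[AKKR03]{AKKR03} Albeverio, S., Kondratiev, Yu., Kozitsky, Yu., R\"ockner, M.: Quantum stabilization in anharmonic crystals. Phys. Rev. Lett. \textbf{90}, 170603 (2003).

\bibitem[AKKR09]{AKKR09} Albeverio, S., Kondratiev, Yu., Kozitsky, Yu., R\"ockner, M.: The Statistical Mechanics of Quantum Lattice Systems: A Path Integral Approach. EMS Tracts in Mathematics 8 (2009).

\bibitem[AKKR12]{AKKR12} Albeverio, S., Kozitsky, Yu., Kondratiev, Yu., R\"ockner, M.: Phase transitions and quantum effects in anharmonic crystals. arXiv:1204.6279 (2012).

\bibitem[BK92]{BK92} Barbulyak, V. S., Kondrat'ev, Yu. G.: The quasiclassical limit for the Schr\"odinger operator and phase transitions in quantum statistical physics. Funct. Anal. Appl. \textbf{26}, 124--126 (1992).

\bibitem[BGK93]{BGK93} Bezuidenhout, C., Grimmett, G., Kesten, H.: Strict inequality for critical values of Potts models and random-cluster processes. Commun. Math. Phys. \textbf{158}, 1--16 (1993).

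\bibitem[BG09]{BG09} Bj\"ornberg, J. E., Grimmett, G. R.: The phase transition of the quantum Ising model is sharp. J. Stat. Phys. \textbf{136}, 231--273 (2009).

\bibitem[BLP81]{BLP81} Bricmont, J., Lebowitz, J. L., Pfister, C.-E.: Periodic Gibbs states of ferromagnetic spin systems. J. Stat. Phys. \textbf{24}, 269--277 (1981).

\bibitem[CI10]{CI10} Crawford, N., Ioffe, D.: Random current representation for transverse field Ising model. Commun. Math. Phys. \textbf{296}, 447--474 (2010).

\bibitem[dG63]{dG63} de Gennes, P. G.: Collective motions of hydrogen bonds. Solid State Commun. \textbf{1}, 132--137 (1963).

\bibitem[DLP79]{DLP79} Driessler, W., Landau, L., Perez, J. F.: Estimates of critical lengths and critical temperatures for classical and quantum lattice systems. J. Stat. Phys. \textbf{20}, 123--162 (1979).

\bibitem[Fin92]{Fin92} Finner, H.: A generalization of H\"older's inequality and some probability inequalities. Ann. Probab. \textbf{20}, 1893--1901 (1992).

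\bibitem[FKG71]{FKG71} Fortuin, C. M., Kasteleyn, P. W., Ginibre, J.: Correlation inequalities on some partially ordered sets. Commun. Math. Phys. \textbf{22}, 89--103 (1971).

\bibitem[GG06]{GG06} Graham, B. T., Grimmett, G. R.: Random-cluster representation of the Blume--Capel model. J. Stat. Phys. \textbf{125}, 283--316 (2006).

\bibitem[GKPPS26]{GKPPS26} Gunaratnam, T. S., Krachun, D., Panagiotis, C., Panis, R., Severo, F.: Supercritical sharpness for the random cluster representation of real-valued spin models. arXiv:2608.18045 (2026).

\bibitem[Har80]{Har80} Harrell, E. M.: Double wells. Commun. Math. Phys. \textbf{75}, 239--261 (1980).

\bibitem[Hel98]{Hel98} Helffer, B.: Splitting in large dimension and infrared estimates. II. Moment inequalities. J. Math. Phys. \textbf{39}, 760--776 (1998).

\bibitem[KKK08]{KKK08} Kargol, A., Kondratiev, Yu., Kozitsky, Yu.: Phase transitions and quantum stabilization in quantum anharmonic crystals. Rev. Math. Phys. \textbf{20}, 529--595 (2008).

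\bibitem[MVZ00]{MVZ00} Minlos, R. A., Verbeure, A., Zagrebnov, V. A.: A quantum crystal model in the light-mass limit: Gibbs states. Rev. Math. Phys. \textbf{12}, 981--1032 (2000).

\bibitem[Num78]{Num78} Nummelin, E.: A splitting technique for Harris recurrent Markov chains. Z. Wahrsch. Verw. Gebiete \textbf{43}, 309--318 (1978).

\bibitem[PK87]{PK87} Pastur, L. A., Khoruzhenko, B. A.: Phase transitions in quantum models of rotators and ferroelectrics. Theor. Math. Phys. \textbf{73}, 1094--1104 (1987).

\bibitem[Pfe70]{Pfe70} Pfeuty, P.: The one-dimensional Ising model with a transverse field. Ann. Phys. \textbf{57}, 79--90 (1970).

\bibitem[Sha26]{Sha26} Shapiro, J.: Instantons in a double-well are Poisson distributed. arXiv:2608.23342 (2026).

\bibitem[SMF11]{SMF11} Shimshoni, E., Morigi, G., Fishman, S.: Quantum structural phase transition in chains of interacting atoms. Phys. Rev. A \textbf{83}, 032308 (2011).

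\bibitem[Sim83]{Sim83} Simon, B.: Semiclassical analysis of low lying eigenvalues, I. Non-degenerate minima: asymptotic expansions. Ann. Inst. H. Poincar\'e A \textbf{38}, 295--308 (1983).

\bibitem[Sim84]{Sim84} Simon, B.: Semiclassical analysis of low lying eigenvalues, II. Tunneling. Ann. of Math. \textbf{120}, 89--118 (1984).

\bibitem[VZ95]{VZ95} Verbeure, A., Zagrebnov, V. A.: No-go theorem for quantum structural phase transitions. J. Phys. A \textbf{28}, 5415--5421 (1995).

\end{thebibliography}
\end{document}
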